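# A short proof of the game characterisation of end spaces, with a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurichi, Boska, Giacopello and Magalhães Júnior state that a Hausdorff space is the end space of a graph if and only if Player II has a stationary winning strategy in their end game on some special base. With the winning condition as printed, this is false: the Michael line is a counterexample. The defect concerns only plays that shrink to an isolated point without reaching it. Once these plays are awarded to Player I, the theorem holds for all Hausdorff spaces. We give a short proof in which one finite partition serves both directions and Pitz's subbase characterisation is not needed. The same argument determines exactly which spaces the printed condition characterises, and it extends to non-stationary strategies.

## 1. Introduction

### Definitions

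All spaces are nonempty and Hausdorff. An *end space* is a space homeomorphic to the space of ends of some graph.

A *tree* is a partial order with a least element, the root, in which the predecessors of each node are well-ordered. It is *special* if it is a countable union of antichains. A *ray* is a nonempty down-closed chain with no greatest element. A *top* of a ray $R$ is a node whose set of strict predecessors is $R$. The *ray space* $\mathcal R(T)$ is the set of rays of $T$, with the topology generated by the sets
$$[t]=\{R\in\mathcal R(T):t\in R\}\qquad(t\in T)$$
and their complements.

A *special subbase* of a space $X$ is a family $\mathcal C$ of nonempty clopen sets, with $X\in\mathcal C$, whose members and their complements generate the topology, and which is:

- *nested*: any two members are disjoint or comparable under inclusion;
- *noetherian*: it contains no infinite strictly increasing sequence;
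- *$\sigma$-disjoint*: there is a labelling $\ell:\mathcal C\to\mathbb N$ such that distinct members with the same label are disjoint.

The associated *special base* $\mathcal B$ consists of the nonempty sets
$$H\setminus(F_1\cup\dots\cup F_k),\qquad k\ge 0,\quad H,F_1,\dots,F_k\in\mathcal C.$$

The *end game* on $\mathcal B$, introduced in [1], has rounds $n=0,1,2,\dots$. In round $n$, Player I chooses $B_n\in\mathcal B$, and Player II answers with a partition of $B_n$ into members of $\mathcal B$. The next set $B_{n+1}$ must lie in a member of this partition. A strategy for II is *stationary* if its answer depends only on $B_n$.

Put $K=\bigcap_n B_n$. This set is closed, so its boundary is $\partial K=K\setminus\operatorname{int}K$. In [1], Player II wins if $K$ can be written in exactly one way as $\{x\}\cup A$ with $A$ open and $x\notin A$. Since $K\setminus\{x\}$ is open exactly when $\partial K\subseteq\{x\}$, this condition says:

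> **(W)** $\partial K$ is a singleton, or $K$ is a singleton.

The corrected condition is:

> **(W′)** $\partial K$ is a singleton, or some $B_n$ is a singleton.

Condition (W′) implies (W). They differ only when $K$ consists of one isolated point and no $B_n$ is a singleton.

### Previous results

Diestel [2] asked for a topological characterisation of end spaces. Kurkofka and Pitz translated the question from graphs to trees.

**Representation theorem** [5, Theorem 1]. *A space is an end space if and only if it is homeomorphic to the ray space of a special tree.*

Pitz [6] then answered the question: the end spaces are the spaces with a hereditarily complete special subbase. The main theorem of Aurichi, Boska, Giacopello and Magalhães Júnior [1, Theorem 2.1] replaces completeness by the game. It asserts that $X$ is an end space if and only if, on some special base of $X$, Player II has a stationary strategy that wins under (W). Their argument uses both the representation theorem and Pitz's theorem.

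Duzi, Fernandes and Magalhães Júnior [4] quote this assertion and give a different characterisation, by a game of transfinite length. I know of no other proof of the assertion in [1], and of no earlier correction to it.

### Results

**Theorem 1.** *For a Hausdorff space $X$ the following are equivalent.*

- (a) *$X$ is an end space.*
- (b) *On some special base of $X$, Player II has a stationary strategy that wins under* (W′).
- (c) *On some special base of $X$, Player II has a strategy that wins under* (W′).

**Theorem 2.**

- (i) *There is a space that is not an end space, but has a special base on which Player II has a stationary strategy that wins under* (W).
- (ii) *A space has such a base and strategy if and only if it is homeomorphic to a space obtained from the ray space of a special tree by declaring some of its inclusion-maximal rays to be isolated points.*

So the printed statement of [1, Theorem 2.1] is false, and Theorem 1 is its corrected form, with no additional hypothesis on $X$. Theorem 1 contains the printed implication from end spaces to strategies in full. It also contains the printed equivalence for all spaces without isolated points, where (W) and (W′) coincide.

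The equivalence of (a) and (b) is proved in Sections 2–4. The only external result used is the representation theorem, which serves, as in [1], to pass between graphs and trees. Sections 5 and 6 prove Theorem 2 and add statement (c).

**What is simpler.** The argument in [1] runs through eleven auxiliary statements. It uses a partition with three types of pieces for one direction, and a different partition, defined in four cases, for the other. Those cases then recur in the analysis of limit stages, of specialness and of neighbourhoods. Here two short lemmas serve both directions. Specialness follows from an explicit labelling, and an explicit homeomorphism replaces the appeal to Pitz's theorem.

**Borrowed ideas.** Building a tree by iterating II's strategy transfinitely is the plan of [1]. Giving priority to small labels, in Lemma 3 and Section 6, adapts the device by which Diestel and Leader [3] build graphs on special trees; see also [5, Section 4].

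## 2. Two lemmas

Fix a special subbase $\mathcal C$ of $X$, with labelling $\ell$ and base $\mathcal B$. We use three immediate consequences of the definitions.

- The labelling $\ell$ is injective on every chain in $\mathcal C$.
- In any subfamily of $\mathcal C$, each member lies in a maximal member, and distinct maximal members are disjoint.
- If $B,B'\in\mathcal B$ and $C\in\mathcal C$, then each of $B\cap B'$, $B\cap C$ and $B\setminus C$ is empty or in $\mathcal B$.

A *basic partition* is a partition into members of $\mathcal B$. To *cut* a partition along $C\in\mathcal C$ is to replace each piece $P$ by the nonempty sets among $P\cap C$ and $P\setminus C$. Cuts and common refinements of two basic partitions are again basic.

Call a sequence $B_0\supseteq B_1\supseteq\cdots$ in $\mathcal B$ *tame* if every $C\in\mathcal C$ satisfies the following:
$$C\text{ contains some }B_n,\quad\text{or}\quad C\text{ misses some }B_n,\quad\text{or}\quad C\subseteq\bigcap_n B_n.\tag{1}$$

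The first lemma says that II can always force tameness.

**Lemma 3.** *One can assign to each $B\in\mathcal B$ a finite basic partition $\pi(B)$ of $B$ so that a sequence $(B_n)$ in $\mathcal B$ is tame whenever each $B_{n+1}$ lies in a member of $\pi(B_n)$.*

*Proof.* Say that $C\in\mathcal C$ *crosses* $B$ if the two sets meet and neither contains the other. Call $C$ *urgent* for $B$ if it crosses $B$, and no $D\in\mathcal C$ with $D\supseteq C$ and $\ell(D)<\ell(C)$ crosses $B$.

We claim that only finitely many sets are urgent for $B=H\setminus(F_1\cup\dots\cup F_k)$. Let $C$ cross $B$. Then $C$ meets $H$ and does not contain it, so $C\subseteq H$. As $C\not\subseteq B$, it meets some $F_i$. As $C$ also meets $B$, nestedness gives $F_i\subseteq C$. Now the urgent sets containing a given $F_i$ form a chain. If this chain is nonempty, it has a largest member $D$, and by urgency all its members have label at most $\ell(D)$. So the chain is finite, which proves the claim.

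Obtain $\pi(B)$ from $\{B\}$ by cutting along all sets that are urgent for $B$.

Let $(B_n)$ be as in the statement. A set satisfying (1) crosses only finitely many $B_n$, while a set violating (1) crosses all but finitely many. Suppose some $C\in\mathcal C$ violates (1), and choose one with least label. Only finitely many members of $\mathcal C$ contain $C$ and have smaller label, and they all satisfy (1). Hence $C$ is urgent for $B_n$ when $n$ is large. But then $C$ contains or misses $B_{n+1}$, a contradiction. ∎

A *centre* of a tame sequence $(B_n)$ is a point $x\in K=\bigcap_nB_n$ such that every member of $\mathcal C$ containing $x$ contains some $B_n$.

**Lemma 4.** *Let $(B_n)$ be tame, with intersection $K$. Every point of $\partial K$ is a centre. If $x$ is a centre, and $\mathcal M$ is the set of maximal members of $\{C\in\mathcal C:C\subseteq K\setminus\{x\}\}$, then:*

- (i) *the sets $B_n\setminus\bigcup\mathcal F$, with $n\in\mathbb N$ and $\mathcal F\subseteq\mathcal M$ finite, form a neighbourhood base at $x$;*
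- (ii) *$\mathcal M$ is a partition of $K\setminus\{x\}$;*
- (iii) *if $B_n\ne K$ for all $n$, then $\partial K=\{x\}$.*

*Proof.* A member of $\mathcal C$ that contains a point of $\partial K$ meets every $B_n$ and, being open, is not contained in $K$. By (1), it contains some $B_n$. This proves the first assertion.

(i) These sets are clopen, contain $x$, and form a family closed under finite intersections. So it suffices to show that each subbasic neighbourhood of $x$ contains one of them. Let $C\in\mathcal C$. If $x\in C$, then $C$ contains some $B_n$. If $x\notin C$, then by (1) either $C$ misses some $B_n$, or $C\subseteq K\setminus\{x\}$ and so $C$ lies in some $M\in\mathcal M$. Accordingly, $X\setminus C$ contains $B_n$ or $B_0\setminus M$.

(ii) The members of $\mathcal M$ are disjoint. The neighbourhoods in (i) have intersection $K\setminus\bigcup\mathcal M$, and this equals $\{x\}$ because $X$ is Hausdorff.

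(iii) By (ii), the set $K\setminus\{x\}$ is open. Each neighbourhood in (i) contains a nonempty set $B_n\setminus K$, so $x\notin\operatorname{int}K$. ∎

## 3. From a tree to a strategy: (a) ⇒ (b)

By the representation theorem, we may take $X=\mathcal R(T)$ with $T$ special. Let $\mathcal C$ consist of the nonempty sets $[t]$. Comparable nodes give comparable sets and incomparable nodes give disjoint sets, so $\mathcal C$ is nested and $\sigma$-disjoint. It is noetherian because $\emptyset\ne[s]\subsetneq[t]$ implies $t<s$. The root gives $X\in\mathcal C$. Thus $\mathcal C$ is a special subbase. Let $\mathcal B$ be its base.

For $B\in\mathcal B$, let
$$p(B)=\{t\in T:B\subseteq[t]\}.$$
This is the intersection of the rays belonging to $B$, so it is a down-closed chain containing the root. Define II's answer $\sigma(B)$ by refining $\pi(B)$ as follows.

1. If $p(B)$ has a greatest element $t$, then each ray in $B$ contains exactly one immediate successor $s$ of $t$. Take the common refinement with the partition of $B$ into the nonempty sets $B\cap[s]$.
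2. If $B$ is not a singleton, cut along some member of $\mathcal C$ that separates two points of $B$.

Let $(B_n)$ be a play following $\sigma$ in which no $B_n$ is a singleton. We must show that $\partial K$ is a singleton. The sequence is tame by Lemma 3, and strictly decreasing by rule 2. The chains $p(B_n)$ increase with $n$. Put
$$x=\bigcup_n p(B_n).\tag{2}$$

If $x$ had a greatest element $t$, then $t$ would be greatest in some $p(B_n)$, and rule 1 would put a successor of $t$ into $p(B_{n+1})$. So $x$ is a ray, that is, a point of $X$. By (2), for every $C\in\mathcal C$,
$$x\in C\iff C\text{ contains some }B_m.\tag{3}$$

Write $B_n=H\setminus(F_1\cup\dots\cup F_k)$. The set $H$ contains $B_n$. No $F_i$ contains any $B_m$, since every $B_m$ meets $B_n$. Hence $x\in B_n$ by (3). So $x\in K$, and (3) shows that $x$ is a centre. Lemma 4(iii) gives $\partial K=\{x\}$. ∎

## 4. From a strategy to a tree: (b) ⇒ (a)

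Let $\psi$ be a stationary strategy that wins under (W′) on the base $\mathcal B$ of a special subbase $\mathcal C$. Steps 1–3 use only that $\psi$ wins under (W).

**Step 1: the tree.** We build a tree $S$ by recursion on its levels $\alpha<\omega_1$. Each node $s$ carries a set $B_s\in\mathcal B$, with $B_t\subseteq B_s$ whenever $s\le t$. Different nodes may carry the same set.

The root carries $X$. Each node $s$ receives one immediate successor for each member of the common refinement of $\psi(B_s)$ and $\pi(B_s)$, carrying that member.

At a limit level $\alpha$, consider each ray $R$ of order type $\alpha$ in the tree built so far. Choose a cofinal sequence $s_0<s_1<\cdots$ in $R$. Then $(B_{s_n})$ is a play following $\psi$, and it is tame by Lemma 3. Its intersection is $K_R=\bigcap_{s\in R}B_s$. By (W), there is a point $x_R$ with
$$\partial K_R=\{x_R\}\quad\text{or}\quad K_R=\{x_R\}.$$
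Let $\mathcal M_R$ be the set of maximal members of $\{C\in\mathcal C:C\subseteq K_R\setminus\{x_R\}\}$. It partitions $K_R\setminus\{x_R\}$, by Lemma 4 in the first case and trivially in the second. Give $R$ one top for each member of $\mathcal M_R$, carrying that member.

**Step 2: the tree is special.** Call the root and the tops *initial* nodes. They carry members of $\mathcal C$. If $b<b'$ are initial, then $b'$ is a top of a ray $R$ containing $b$, and $x_R\in B_b\setminus B_{b'}$. Hence $\ell(B_b)\ne\ell(B_{b'})$.

Each node $s$ lies a finite number $k\ge0$ of successor steps above a unique initial node $b$. Put
$$\lambda(s)=2^{\ell(B_b)}3^k.$$
Then $\lambda$ is injective on chains, so its fibres are antichains and $S$ is special. In particular, every ray of $S$ is countable, and so was considered in Step 1.

**Step 3: a continuous bijection.** Distinct nodes with the same strict predecessors carry disjoint sets. Hence so do any two incomparable nodes. For $x\in X$, the set
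$$h(x)=\{s\in S:x\in B_s\}$$
is therefore a down-closed chain containing the root. It has no greatest element, because the sets carried by the immediate successors of $s$ cover $B_s$. So $h$ maps $X$ to $\mathcal R(S)$.

For a ray $R$, we have $h(x)=R$ exactly when $h(x)$ includes $R$ and contains no top of $R$. This says that
$$x\in K_R\setminus\bigcup\mathcal M_R=\{x_R\}.$$
So $h$ is a bijection. It maps the clopen set $B_s$ onto $[s]$ for each $s$, and is therefore continuous.

**Step 4: the bijection is open.** Fix a ray $R$, and apply (W′) to the play $(B_{s_n})$ from Step 1. Either some $B_{s_n}$ equals $\{x_R\}$, or $x_R\in\partial K_R$ and Lemma 4(i) applies. In both cases, $x_R$ has a neighbourhood base of sets of the form
$$B_s\setminus(B_{t_1}\cup\dots\cup B_{t_k}).$$
Their images $[s]\setminus([t_1]\cup\dots\cup[t_k])$ are open.

Thus $h$ is a homeomorphism, and $X$ is an end space by the representation theorem. ∎

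This completes the proof that (a) and (b) are equivalent.

## 5. The printed winning condition

### Proof of Theorem 2(i)

Let $Q$ be the countable dense set of eventually constant sequences in the Cantor space $2^{\mathbb N}$. Let $X$ be obtained from $2^{\mathbb N}$ by declaring every point outside $Q$ isolated. This is the Cantor-set version of the Michael line.

A *cylinder* is the set of all sequences extending a given finite sequence. The cylinders, together with the singletons $\{y\}$ for $y\notin Q$, form a special subbase of $X$. Each member $B$ of its base is a singleton or is open in the Cantor topology.

*Player II wins under* (W). If $B$ is a singleton, II answers $\{B\}$. Otherwise II partitions $B$ into the maximal cylinders properly contained in $B$. If Player I ever plays a singleton, then $K$ is that singleton. If not, $K$ is the intersection of a strictly decreasing sequence of cylinders, so it is again a singleton. Thus (W) always holds.

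*The space $X$ is not an end space.* Take any special base of $X$ and any strategy for II, and enumerate $Q=\{q_0,q_1,\dots\}$. Player I can always choose $B_n$ to meet $Q$ and omit $q_n$. Indeed, some piece of II's previous partition meets $Q$, and every open set that meets $Q$ contains infinitely many points of $Q$.

In the resulting play no $B_n$ is a singleton. Moreover $K\subseteq X\setminus Q$ is open, so $\partial K=\emptyset$. Hence (W′) fails, and by Section 3, $X$ is not an end space. ∎

The last conclusion can be checked independently from [6], where it is shown that closed subspaces of ray spaces are ray spaces and that ray spaces are Baire. The closed subspace $Q$ of $X$ is not Baire.

The example contradicts a specific step of [1]. The proof of Proposition 2.11 there infers from the uniqueness of the representation $K=\{x\}\cup A$ that $x$ is not an interior point of $K$. This inference fails exactly when $K$ consists of one isolated point. One cannot award all such plays to Player I, who would then win on the one-point space. Condition (W′) leaves II those in which the point is actually reached.

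### Proof of Theorem 2(ii)

Suppose a stationary strategy $\psi$ wins under (W), and carry out Steps 1–3 of Section 4. Let $J$ be the set of rays $R$ for which $K_R$ is an open singleton. These rays have no tops, so they are maximal, and their points $x_R$ are isolated in $X$. For $R\notin J$ we have $x_R\in\partial K_R$, so Step 4 applies at $x_R$. Hence $h$ becomes a homeomorphism once the members of $J$ are declared isolated.

Conversely, let $Y=\mathcal R(T)$ with $T$ special, and take $\mathcal C$, $\mathcal B$ and $\sigma$ from Section 3. Let $X$ arise from $Y$ by isolating the members of a set $J$ of maximal rays. Then $\mathcal C\cup\{\{r\}:r\in J\}$ is a special subbase of $X$. Each member $U$ of its base is a singleton or has the form $B\setminus E$, with $B\in\mathcal B$ and $E\subseteq J$ finite.

For $r\in J$, choose a cofinal sequence $t_0<t_1<\cdots$ in $r$, starting at the root. Since $r$ is maximal, $\bigcap_n[t_n]=\{r\}$. So the nonempty sets $[t_n]\setminus[t_{n+1}]$ partition $Y\setminus\{r\}$. By intersecting with $B$ these partitions for the finitely many $r\in E$, we can fix a partition of each non-singleton $U$ into members $P$ of $\mathcal B$. Player II answers $U$ with the union of the partitions $\sigma(P)$, and answers singletons trivially.

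If a singleton is played, then (W) holds. So consider a play $(U_n)$ without singletons, and let $P_n$ be the member of the fixed partition of $U_n$ that contains $U_{n+1}$. Then $(P_n)$ is a play in $Y$ following $\sigma$, without singletons and with the same intersection $K$. By Section 3, the boundary of $K$ in $Y$ is $\{x\}$, where $x=\bigcup_np(P_n)$.

If $x\notin J$, then $x$ has the same neighbourhoods in $X$ as in $Y$, so the boundary of $K$ in $X$ is also $\{x\}$. If $x\in J$, then $K=\{x\}$, because every ray in $K$ extends the maximal ray $x$. In both cases (W) holds. ∎

## 6. Arbitrary strategies: (c) ⇒ (a)

Since (b) ⇒ (c) is trivial, this implication completes Theorem 1. Let $\psi$ be any strategy that wins under (W′). We repeat Section 4, specifying which history is given to $\psi$ at each node. Note that $\lambda(s)$ is defined as soon as $s$ is created, and that $\lambda$ is injective on chains at every stage of the construction.

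The *history* of $s$ consists of the nodes $u\le s$ such that
$$\lambda(u)<\lambda(v)\quad\text{whenever }u<v\le s.$$
On this set $\lambda$ is strictly increasing and bounded by $\lambda(s)$. So the history is a finite sequence $u_0<\dots<u_m=s$. From the definition, the history of $u_j$ is $u_0,\dots,u_j$.

In Step 1, use $\psi(B_{u_0},\dots,B_{u_m})$ in place of $\psi(B_s)$. This is a legal position, because by induction $B_{u_{j+1}}$ lies in a member of $\psi(B_{u_0},\dots,B_{u_j})$ for each $j<m$.

For a ray $R$, choose the cofinal sequence as follows. Let $s_0$ minimise $\lambda$ on $R$, and let $s_{n+1}$ minimise $\lambda$ among the nodes of $R$ strictly above $s_n$. The values $\lambda(s_n)$ strictly increase. A node of $R$ above every $s_n$ would have a value exceeding all of them, so the sequence is cofinal.

The history of $s_n$ is exactly $s_0,\dots,s_n$. These nodes belong to it by their minimality. Any other node $u<s_n$ is excluded, since $\lambda(u)>\lambda(s_j)$ for the first $s_j$ above $u$. Hence $(B_{s_n})$ is a play following $\psi$, and the rest of Section 4 applies unchanged. ∎
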